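\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,mathrsfs,bm,cite}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand\dom{\operatorname{dom}}
\newcommand\dv{\operatorname{div}}
\newcommand\myRe{\operatorname{Re}}
\newcommand\myIm{\operatorname{Im}}
\newcommand\bC{{\mathbb C}}
\newcommand\bR{{\mathbb R}}
\newcommand\cD{{\mathcal D}}
\newcommand\cF{{\mathcal F}}
\newcommand\cK{{\mathcal K}}
\newcommand\sH{{\mathscr H}}
\newcommand\sW{{\mathscr W}}
\newcommand\fa{{\mathfrak a}}
\newcommand\fb{{\mathfrak b}}
\newcommand\la{\lambda}
\newcommand\al{\alpha}
\newcommand\eps{\varepsilon}
\newcommand\rt{{\mathrm t}}

\begin{document}

\title[Inverse spectral problem for dipole oscillations]{The inverse spectral problem for dipole oscillations of self-gravitating stars}
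\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We consider the recovery of a spherically symmetric fluid star from its adiabatic oscillations of a single angular degree. We prove that the radius, the mass, and the eigenfrequencies and norming constants of the dipole modes determine both the density and the sound speed, and we give a reconstruction procedure. Buoyancy and self-gravitation are retained, and the two unknown functions may be discontinuous. In the Cowling approximation any one non-radial degree suffices, whereas the radial modes do not. The proof splits the oscillation equations into two canonical systems, one for high and one for low frequencies.
\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with recovering the interior of a star from its free oscillations. The star is a fluid ball of radius $R$ in hydrostatic equilibrium, with density $\rho(r)$, sound speed $c(r)$, and gravitational potential $\Phi$. We use units in which $\Delta\Phi=\rho$. A small adiabatic displacement $\bm\xi e^{i\omega t}$ satisfies, with $\la=\omega^2$, the equations
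\begin{equation}\label{eq:osc}
\begin{aligned}
 \la\rho\bm\xi&=\nabla\bigl(\rho\,\bm\xi\cdot\nabla\Phi-\rho c^2\dv\bm\xi\bigr)
   -\dv(\rho\bm\xi)\nabla\Phi+\rho\nabla\varphi,\\
 \Delta\varphi&=-\dv(\rho\bm\xi)
\end{aligned}
\end{equation}
and the free surface condition
\begin{equation}\label{eq:bc}
 \rho c^2\dv\bm\xi=0\quad\text{for } r=R.
\end{equation}
Spherical harmonics separate the problem into parts of degrees $\ell=0,1,2,\dots$. The modes with $\ell=0$ are called \emph{radial}, and those with $\ell=1$ \emph{dipole}.

Finding $\rho$ and $c$ from the modes is the basic inverse problem of asteroseismology~\cite{ACK}. The disc of a distant star is not resolved, so that only the lowest few degrees are observed. The dipole modes are of special interest, since in evolved stars they behave as sound waves in the envelope and as gravity waves in the core. In practice the problem is linearized about a reference model, in the tradition of G.~Backus and F.~Gilbert~\cite{BacGil}, or is treated by asymptotic and iterative methods; see the review~\cite{Bul} and the recent paper~\cite{Ong}. These methods leave open whether exact data of finitely many degrees determine the two unknown functions at all.

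The uniqueness results known to us concern scalar equations. Torsional oscillations of the Earth were studied by O.~Hald~\cite{Hald}, and axial modes of neutron stars by A.~Suvorov~\cite{Suv}. A.~Agaltsov, T.~Hohage, and R.~Novikov~\cite{AHN} recovered the sound speed, density, and attenuation in a scalar model of the Sun from data of all degrees at two frequencies. M.~de~Hoop, J.~Ilmavirta, and V.~Katsnelson~\cite{HIK1,HIK2} proved rigidity of radial coefficients under deformations that preserve the whole spectrum, assuming the Herglotz condition and some non-degeneracy of the periodic rays. None of these results covers the system~\eqref{eq:osc}. Buoyancy makes the spectrum of a fixed degree accumulate, in general, at zero as well as at infinity, and self-gravitation makes the equations non-local; see~\cite{Mak,HHI} for the direct problem.

We show that \emph{the dipole modes alone determine the star}. The data are the radius, the mass, the eigenfrequencies, and the norming constants, known in astrophysics as mode masses. The result is global and needs no equation of state, no Herglotz condition, and no convective stability. The functions $\rho$ and $c$ may have arbitrary discontinuities away from the centre. We also show that the radial modes do not suffice, so that $\ell=1$ is the lowest degree for which uniqueness holds.

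The proof starts from the observation of M.~Takata~\cite{Tak1,Tak2} that conservation of momentum reduces the dipole equations to a system of order two. This system contains both $\la$ and $1/\la$. Inverse problems for systems with several poles were solved by A.~Sakhnovich~\cite{Sak} for a prescribed normal form; our system has no such form, and its Weyl function leaves functional freedom. We separate the two poles by Birkhoff factorization, as in the d'Alembert formula of I.~Krichever~\cite{Kri} and the method of~\cite{DPW}, and prove that each factor is determined by the Weyl function through the theorem of L.~de~Branges~\cite{dB}. What remains unknown is a plane curve and a gauge. Recovering a normal form first and then fixing the gauge by a non-linear differential equation is a device used for quadratic pencils by R.~Hryniv and N.~Pronska~\cite{HryPro}. In our case hydrostatic equilibrium gives such an equation for the curve and the gauge together.

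Section~\ref{sec:pre} contains the definitions and the main theorems. In Section~\ref{sec:red} we derive the system of order two and express its Weyl function through the spectral data. The transfer matrix is factorized in Section~\ref{sec:fac}. Uniqueness is proved in Section~\ref{sec:uniq}, and its failure for radial modes in Section~\ref{sec:rad}. Section~\ref{sec:alg} lists the steps of the reconstruction and treats stars whose density vanishes at the surface.

\emph{Notations.} We write $\bC_+$ for the open upper half-plane and $X^\rt$ for the transpose of $X$. We put
\[
 J:=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad
 [y]:=\myIm(y_1\overline{y_2})\quad\text{for } y=(y_1,y_2)^\rt\in\bC^2 .
\]
A real matrix $X$ with $\det X=1$ satisfies $X^{-1}J=JX^\rt$ and $[Xy]=[y]$. Objects related to a second star carry a tilde.

\section{Preliminaries and main results}\label{sec:pre}

We first describe the class of stars and the operator behind \eqref{eq:osc}--\eqref{eq:bc}.

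\begin{definition}\label{def:star}
A \emph{star} of radius $R$ is a pair $(\rho,c)$ of measurable functions on $[0,R]$ that are bounded above and below by positive constants, with $\rho$ continuous at $r=0$. We set
\[
 \mu(r):=\int_0^r\rho(s)s^2\,ds,\qquad g(r):=\mu(r)/r^2 .
\]
The \emph{mass} of the star is $4\pi\mu(R)$. Stars that agree almost everywhere are identified.
\end{definition}

Thus $g=\Phi'$ is the gravitational acceleration, $g'=\rho-2g/r$, and $g/r$ lies between two positive constants. The density is positive at the surface, as in a liquid planet or a stellar model cut off at the photosphere. This restriction is relaxed in Section~\ref{sec:alg}.

Fix a normalized spherical harmonic $Y$ of degree $\ell$, put $L^2:=\ell(\ell+1)$, and write
\[
 \bm\xi=r^{-2}U(r)Y\mathbf e_r+V(r)\nabla Y,\qquad \varphi=\phi(r)Y .
\]
Then $\dv\bm\xi=r^{-2}(U'-L^2V)Y$. The pairs $\xi=(U,V)$ form the Hilbert space $\sH$ with the norm
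\[
 \|\xi\|^2:=\int_0^R\rho\bigl(r^{-2}|U|^2+L^2|V|^2\bigr)\,dr;
\]
for $\ell=0$ the component $V$ is absent. Let $\cD[\chi]:=\int_0^\infty(r^2|\chi'|^2+L^2|\chi|^2)\,dr$. The \emph{potential} $\phi$ of $\xi$ is the function with $\cD[\phi]<\infty$ and $\phi(\infty)=0$ such that
\begin{equation}\label{eq:pot}
 \cD[\phi,\chi]=-\eps\int_0^R\rho\bigl(U\overline{\chi}'+L^2V\overline\chi\bigr)\,dr
\end{equation}
for all $\chi$ of the same class. Here $\eps=1$ gives the full equations~\eqref{eq:osc}. The choice $\eps=0$, for which $\phi=0$, is the \emph{Cowling approximation}~\cite{Cow}.

The quadratic form of \eqref{eq:osc}--\eqref{eq:bc} is (see~\cite[Ch.~8]{DahTro})
\begin{align*}
 \fa[\xi]&:=\int_0^R\frac{\rho c^2}{r^2}\,|U'-L^2V|^2\,dr+\fb[\xi],\\
 \fb[\xi]&:=\int_0^R\frac{\rho}{r^2}\Bigl(\Bigl(\rho-\frac{4g}{r}\Bigr)|U|^2+2L^2g\myRe(U\overline V)\Bigr)dr-\cD[\phi].
\end{align*}
Its domain consists of all $\xi\in\sH$ for which $U$ is locally absolutely continuous and the integral in the first line is finite. The form $\fb$ is bounded in $\sH$. Hence $\fa$ is closed and bounded below, and we denote by $A$ the associated self-adjoint operator. For $\xi\in\dom\fa$ we have $U\in W_2^1(0,R)$ and $U(0)=0$, and the functional $\xi\mapsto U(R)$ is continuous in the form norm.

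Our uniqueness results concern two cases:
\begin{itemize}
\item[(D)] $\eps=1$ and $\ell=1$;
\item[(C)] $\eps=0$ and $\ell\ge1$ is any fixed degree.
\end{itemize}

\begin{proposition}\label{pro:spec}
In cases {\rm(D)} and {\rm(C)}, the non-zero spectrum of $A$ consists of isolated simple eigenvalues, and the corresponding eigenfunctions satisfy $U(R)\ne0$.
\end{proposition}

This is proved in the next section. It also holds for $\ell=0$, when $A$ is a Sturm--Liouville operator with compact resolvent.

\begin{definition}
Let $\la_n\neq0$ be an eigenvalue of $A$, and let $\xi_n$ be the eigenfunction with unit radial displacement at the surface, that is, with $U(R)=R^2$. The number $\al_n:=\|\xi_n\|^2$ is the \emph{norming constant} of $\la_n$. The set of all pairs $(\la_n,\al_n)$ is called the \emph{spectral data of degree $\ell$}.
\end{definition}

The data include both acoustic and gravity modes, as well as the negative eigenvalues, if there are any. No labelling of the modes is required. Our main result is as follows.

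\begin{theorem}\label{thm:dip}
Two stars with the same radius, the same mass, and the same spectral data of degree one for the full equations $(\eps=1)$ have the same density and the same sound speed.
\end{theorem}

The same proof applies to every non-radial degree if the perturbation of gravity is neglected.

\begin{theorem}\label{thm:cow}
In the Cowling approximation, a star is determined by its radius, its mass, and its spectral data of any one degree $\ell\ge1$.
\end{theorem}

Radial motions excite no gravity waves, and the corresponding statement for them is false.

\begin{theorem}\label{thm:rad}
There are two different stars with smooth $\rho$ and $c$ that have the same radius, the same mass, and the same spectral data of degree zero for the full equations.
\end{theorem}

\section{Reduction to a system of order two}\label{sec:red}

In Sections~\ref{sec:red}--\ref{sec:uniq} we assume that (D) or (C) holds. We begin with the essential spectrum; only here is the continuity of $\rho$ at the centre used.

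\begin{lemma}\label{lem:ess}
The essential spectrum of $A$ is contained in $\{0\}$.
\end{lemma}

\begin{proof}
Suppose that $\xi_n=(U_n,V_n)$ are unit vectors that tend weakly to zero and that $(A-\la)\xi_n\to0$. These vectors are bounded in the form norm, so $f_n:=(U_n'-L^2V_n)/r$ tends weakly to zero in $L_2(0,R)$. Put $u_n:=L^2\int_0^rV_n$ and $\eta_n:=(u_n,V_n)$. Then
\[
 \frac{U_n-u_n}{r}=\frac1r\int_0^rsf_n(s)\,ds ,
\]
and the operator on the right is of Hilbert--Schmidt class. Hence $\|\xi_n-\eta_n\|\to0$. Since $\eta_n$ is divergence free, $\fa[\xi_n,\eta_n]=\fb[\xi_n,\eta_n]$, and therefore $\la=\lim\fb[\eta_n]$.

Let $\phi_n$ be the potential of $\eta_n$. By~\eqref{eq:pot},
\[
 \fb[\eta_n]=\int_0^R\Bigl\{\frac{\rho}{r^2}\Bigl(\Bigl(\rho-\frac{4g}r\Bigr)|u_n|^2+g\,(|u_n|^2)'\Bigr)+\rho\,(u_n\overline{\phi_n})'\Bigr\}dr .
\]
The functions $u_n/r$, $u_n'$, $\phi_n$, and $r\phi_n'$ are bounded in $L_2(0,R)$. For each $\delta>0$, both $u_n$ and $\phi_n$ tend to zero uniformly on $[\delta,R]$, so that the integral over $(\delta,R)$ tends to zero. On $(0,\delta)$ we replace $\rho$ by $\rho_0:=\rho(0)$ and $g/r$ by $\rho_0/3$. The error tends to zero with $\delta$, uniformly in $n$, and the integrand becomes the derivative of
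\[
 \Xi_n:=\frac{\rho_0^2|u_n|^2}{3r}+\rho_0u_n\overline{\phi_n}.
\]
As $\Xi_n/r$ is integrable, $\Xi_n(0+)=0$, while $\Xi_n(\delta)\to0$ as $n\to\infty$. Thus $\la=0$.
\end{proof}

Next we write down the differential equations. Set
\[
 b:=\frac{r^2}{\rho c^2},\qquad h:=\frac g{r^2},\qquad
 W:=\frac{U'-L^2V}{b},\qquad \Psi:=r^2\phi'+\rho U .
\]
Suppose that, for some $\la,\beta\in\bC$, a vector $\xi\in\dom\fa$ satisfies
\begin{equation}\label{eq:weak}
 \fa[\xi,\eta]-\la(\xi,\eta)=\beta\,\overline{U_\eta(R)}\quad\text{for all }\eta=(U_\eta,V_\eta)\in\dom\fa .
\end{equation}
By~\eqref{eq:pot}, the gravitational term in $\fb[\xi,\eta]$ equals $\int_0^R\rho(\phi'\overline{U_\eta}+L^2\phi\overline{V_\eta})\,dr$. Varying $U_\eta$ and $V_\eta$, we find that $W$ is locally absolutely continuous on $(0,R]$, that $W(R)=\beta$, and that
\begin{equation}\label{eq:sys}
\begin{aligned}
 U'&=L^2V+bW,\\
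 W'&=-\rho r^{-2}\bigl((\la+4g/r)U-\Psi-L^2gV\bigr),\\
 \la V&=hU-W/\rho+\phi .
\end{aligned}
\end{equation}
In case (C) we have $\phi=0$ and $\Psi=\rho U$. In case (D),
\begin{equation}\label{eq:poi}
 \phi'=(\Psi-\rho U)/r^2,\qquad \Psi'=2\phi+2\rho V .
\end{equation}
We call a solution of these equations on an interval $(0,r_0]$ \emph{regular} if $U/r$, $V$, $rW$, $\phi$, and $\Psi/r$ belong to $L_2(0,r_0)$. All solutions of~\eqref{eq:weak} are regular.

In case (D), the rigid translation $\xi_0:=(r^2,r)$ belongs to $\ker A$. Indeed, its potential inside the star is $-g$, so that $W=0$, $\Psi=2gr$, and \eqref{eq:sys} holds with $\la=0$. For a regular solution we put
\[
 z:=\frac{r\Psi-r^2\phi}{3\mu}.
\]
By~\eqref{eq:poi}, $(3\mu z)'=\rho(U+2rV)$. Since $\mu z/r^2$ is square integrable, we get
\begin{equation}\label{eq:z}
 3\mu(r)z(r)=\int_0^r\rho\,(U+2sV)\,ds,\qquad
 z(R)=\frac{(\xi,\xi_0)}{\|\xi_0\|^2}.
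\end{equation}
Thus $z(r)$ measures the displacement of the centre of mass of the ball of radius $r$. In case (C) we put $z:=0$ and $\xi_0:=0$. In both cases let
\[
 \hat U:=U-r^2z,\qquad \hat V:=V-rz,
\]
and
\begin{equation}\label{eq:coef}
 \sigma:=\frac1\rho-\frac{\eps r}{3g},\qquad
 \gamma:=\frac{\eps\rho}{3g},\qquad
 \kappa:=\frac{4\rho g}{r^3}-(1-\eps)\frac{\rho^2}{r^2}.
\end{equation}
The next lemma is Takata's reduction~\cite{Tak1,Tak2}, in variables that involve no derivative of $\rho$.

\begin{lemma}\label{lem:red}
For every $\la\in\bC$, every regular solution satisfies
\begin{equation}\label{eq:red}
\begin{aligned}
 \hat U'&=-\gamma\hat U+bW+L^2\rho\sigma\hat V,\\
 W'&=-(\la\rho r^{-2}+\kappa)\hat U+\gamma W+L^2\rho h\hat V,\\
 \la\hat V&=h\hat U-\sigma W .
\end{aligned}
\end{equation}
\end{lemma}

\begin{proof}
In case (C) this is~\eqref{eq:sys}. In case (D), consider
\[
 \Lambda:=-r^2W+(\la r^2+2gr)\phi-(\la r-g)\Psi .
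\]
Using \eqref{eq:sys}, \eqref{eq:poi}, and $g'=\rho-2g/r$, we obtain
\[
 \Lambda'=2r\rho\,(hU-W/\rho+\phi-\la V)=0 .
\]
Regularity gives $\Lambda/r\in L_2$, so $\Lambda=0$. Together with $\Psi=r\phi+3grz$, this yields
\[
 \phi=(\la r-g)z+\frac{rW}{3g},\qquad
 \Psi=(\la r^2+2gr)z+\frac{r^2W}{3g}.
\]
Substituting these expressions in the last two equations of~\eqref{eq:sys} gives the last two equations of~\eqref{eq:red}. Finally, \eqref{eq:z} implies that
\begin{equation}\label{eq:zprime}
 r^2z'=\gamma(\hat U+2r\hat V).
\end{equation}
Hence $\hat U'=2\hat V+bW-\gamma(\hat U+2r\hat V)$, and $1-r\gamma=\rho\sigma$.
\end{proof}

For $\la\ne0$ we eliminate $\hat V$ and find that $y:=(\hat U,W)^\rt$ solves
\begin{equation}\label{eq:main}
 y'=-\Omega y,\qquad \Omega(r,\la):=\la Jvv^\rt-\la^{-1}Jww^\rt+B,
\end{equation}
where
\begin{equation}\label{eq:vwB}
 v:=\frac{\sqrt\rho}{r}\binom10,\qquad
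 w:=L\sqrt\rho\binom{h}{-\sigma},\qquad
 B:=\begin{pmatrix}\gamma&-b\\ \kappa&-\gamma\end{pmatrix}.
\end{equation}
We shall use the following identity several times. If $H$ is a complex symmetric matrix and $C$ is a real matrix of trace zero, then
\begin{equation}\label{eq:mono}
 u'=(JH+C)u\quad\text{implies}\quad [u]'=-u^*(\myIm H)u .
\end{equation}
It follows by differentiating $u^*Ju=2i[u]$.

\begin{lemma}\label{lem:weyl}
Let $\la\in\bC_+$. The functions $y$ that come from regular solutions on $(0,r_0]$ form a one-dimensional space. Each non-zero $y$ in this space satisfies $[y(r)]>0$ for all $r\in(0,r_0]$.
\end{lemma}

\begin{proof}
By~\eqref{eq:mono},
\[
 [y]'=\rho\bigl(r^{-2}|\hat U|^2+L^2|\hat V|^2\bigr)\myIm\la\ge0 .
\]
The last equation of~\eqref{eq:sys} shows that $W\in L_2$. Also $\hat U/r\in L_2$, because in case (D) we have $rz=(\Psi/r-\phi)\,r/(3g)$. Thus $[y]/r$ is integrable, whence $[y(0+)]=0$. If $[y(r)]=0$ for some $r>0$, then $\hat U=\hat V=0$ on $(0,r)$, and $y\equiv0$ by~\eqref{eq:red}.

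In particular, $W(r_0)\ne0$ for non-zero $y$, so the dimension is at most one. A non-zero $y$ is obtained by solving~\eqref{eq:weak} with $\beta=1$ for the star restricted to $[0,r_0]$.
\end{proof}

We define the \emph{Weyl function} at radius $r$ by
\[
 m(r,\la):=\hat U(r)/W(r),\qquad \la\in\bC_+,
\]
with any non-zero $y$ from Lemma~\ref{lem:weyl}. It takes values in $\bC_+$ and depends only on the part of the star inside radius $r$.

\begin{proof}[Proof of Proposition~\ref{pro:spec}]
By Lemma~\ref{lem:ess}, the non-zero spectrum is discrete. An eigenfunction with $\la\ne0$ is orthogonal to $\xi_0$, so that $z(R)=0$ and $y(R)=(U(R),0)^\rt$. If $U(R)=0$, then $y\equiv0$ by~\eqref{eq:main}. Then $\hat V=0$, and $z=0$ by~\eqref{eq:zprime}, whence $\xi=0$. Thus $U(R)\neq0$ for all eigenfunctions, which also implies simplicity.
\end{proof}

\begin{lemma}\label{lem:m}
The spectral data and the radius determine the Weyl function at the surface:
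\begin{equation}\label{eq:m}
 m(R,\la)=R^4\sum_n\frac1{\al_n(\la_n-\la)} .
\end{equation}
\end{lemma}

\begin{proof}
The spectrum of $A$ is countable, so there is an orthonormal basis of eigenfunctions $e_j$, with eigenvalues $\nu_j$. The solution of~\eqref{eq:weak} with $\beta=1$ is
\[
 \xi=\sum_j\frac{\overline{U_{e_j}(R)}}{\nu_j-\la}\,e_j,
\]
the series being convergent in the form norm. We apply to it the functional $\xi\mapsto U(R)-R^2z(R)$, where $z(R)$ is given by the second formula in~\eqref{eq:z} in case (D) and is zero in case (C). This functional is continuous in the form norm. Its value on $\xi$ is $m(R,\la)$, and its value on $e_j$ is $U_{e_j}(R)$ if $\nu_j\ne0$.

It remains to see that the functional vanishes on $\ker A$. For $\la=0$, the last equation of~\eqref{eq:red} gives $h\hat U=\sigma W$ a.e. Near $r=R$, the functions $\hat U$ and $W$ are continuous, $h$ is continuous and positive, and $\sigma$ is bounded. Since $W(R)=0$, it follows that $\hat U(R)=0$.
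\end{proof}

Applied to the inner balls, this lemma also shows that $m(r,\cdot)$ is holomorphic in $\bC_+$ for every $r$.

\section{Factorization of the transfer matrix}\label{sec:fac}

Fix $r_0\in(0,R]$ and let $s:=r_0-r$ be the depth below this level. The \emph{transfer matrix} $T(s,\la)$ is defined by
\[
 \partial_sT=\Omega T,\qquad T(0,\la)=I,
\]
so that $y(r_0-s)=T(s,\la)y(r_0)$. It is holomorphic in $\la\in\bC\setminus\{0\}$ and has determinant one. Our goal is to find out how much of $T$ is determined by $m(r_0,\cdot)$. Throughout this section $s$ is small.

We first recall the theorem of de~Branges. A \emph{Hamiltonian} is a measurable function $H$ whose values are real non-negative $2\times2$ matrices of trace one. If $H$ is defined on $[0,\infty)$ and $\zeta\in\bC_+$, then the canonical system $u'=\zeta JHu$ has, up to a factor, exactly one non-trivial solution with $\int_0^\infty u^*Hu<\infty$. The Weyl function of $H$ is $u_1(0)/u_2(0)$.

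\begin{theorem}[{\cite{dB}; see \cite[Theorem~5.1]{Rem}}]\label{thm:dB}
Every holomorphic map $\bC_+\to\bC_+$ is the Weyl function of a Hamiltonian on $[0,\infty)$, and this Hamiltonian is unique up to equality almost everywhere.
\end{theorem}

We need the following consequence. Let $m\colon\bC_+\to\bC_+$ be holomorphic, let $H$ be a Hamiltonian on $[0,x_0]$, and let $u$ solve $u'=\zeta JHu$ with $u(0)=(m(\zeta),1)^\rt$. \emph{If $[u(x_0)]>0$ for all $\zeta\in\bC_+$, then $H$ is the restriction of the Hamiltonian of $m$.} Indeed, continue $H$ beyond $x_0$ by the Hamiltonian of the function $u_1(x_0)/u_2(x_0)$. The resulting system has Weyl function $m$.

Next, let $\sW$ be the Banach algebra of series $X=\sum_{j\in\mathbb Z}X_j\la^j$, $|\la|=1$, with real $2\times2$ coefficients and $\sum\|X_j\|<\infty$. Denote by $\sW_+$ and $\sW_-$ the subalgebras with $j\ge0$ and $j\le0$ respectively, and by $\sW_\pm^0$ their parts without constant term. Every $X$ close to $I$ has Birkhoff factorizations
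\begin{equation}\label{eq:birk}
 X=X_-F=X_+K,\qquad X_\pm\in\sW_\pm,\quad F\in I+\sW^0_+,\quad K\in I+\sW_-^0,
\end{equation}
with factors close to $I$ that depend analytically on $X$. This follows from the inverse function theorem, since $\sW=\sW_\mp\oplus\sW^0_\pm$. As $\sW_+\cap\sW_-$ consists of constants, a factorization with factors invertible in their subalgebras is unique once one constant term is fixed. For the same reason, $\det X=1$ implies that all the factors have determinant one.

The map $s\mapsto T(s,\cdot)\in\sW$ is Lipschitz continuous. We apply~\eqref{eq:birk} to $X=T(s,\cdot)$ and obtain Lipschitz continuous factors. Set
\[
 G(s):=X_-(s,\infty),\quad E(s):=X_+(s,0),\quad \hat v:=G^\rt v,\quad \hat w:=E^\rt w .
\]

\begin{lemma}\label{lem:FK}
For almost all $s$,
\begin{equation}\label{eq:FK}
 \partial_sF=\la J\hat v\hat v^\rt F,\qquad \partial_sK=-\la^{-1}J\hat w\hat w^\rt K .
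\end{equation}
\end{lemma}

\begin{proof}
Differentiating $T=X_-F$, we get
\begin{equation}\label{eq:dF}
 (\partial_sF)F^{-1}=X_-^{-1}\Omega X_--X_-^{-1}\partial_sX_- .
\end{equation}
The left-hand side belongs to $\sW_+^0$, and the right-hand side to $\la G^{-1}Jvv^\rt G+\sW_-$. Hence both equal $\la G^{-1}Jvv^\rt G=\la J\hat v\hat v^\rt$. In the same way, $(\partial_sK)K^{-1}$ belongs to both $\sW_-^0$ and $-\la^{-1}E^{-1}Jww^\rt E+\sW_+$.
\end{proof}

The norms of $\hat v$ and $\hat w$ are bounded above and below, so
\[
 x(s):=\int_0^s|\hat v|^2,\qquad t(s):=\int_0^s|\hat w|^2
\]
are bi-Lipschitz changes of variable. Define Hamiltonians $H_\pm$ on a small interval $[0,\delta]$ by
\begin{equation}\label{eq:H}
 H_+(x(s)):=\frac{\hat v\hat v^\rt}{|\hat v|^2},\qquad
 H_-(t(s)):=\frac{\hat w\hat w^\rt}{|\hat w|^2}.
\end{equation}
Let $\cF(x,\la)$ and $\cK(t,\la)$ solve
\begin{equation}\label{eq:can}
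 \partial_x\cF=\la JH_+\cF,\qquad \partial_t\cK=-\la^{-1}JH_-\cK,\qquad \cF(0)=\cK(0)=I .
\end{equation}
Then $F=\cF(x(s))$ and $K=\cK(t(s))$.

We now treat $x$ and $t$ as independent variables. If $\delta$ is small, then for $(x,t)\in[0,\delta]^2$ there is a unique factorization
\begin{equation}\label{eq:Z}
 \cF(x)\cK(t)^{-1}=Z_-^{-1}Z_+,\qquad Z_-\in I+\sW_-^0,\quad Z_+\in\sW_+,
\end{equation}
with $Z_\pm$ close to $I$. These factors are Lipschitz continuous in $(x,t)$ and have determinant one. We denote by $N(x,t)$ the coefficient of $\la^{-1}$ in $Z_-$ and by $D(x,t)$ the constant term of $Z_+$. Since $FK^{-1}=X_-^{-1}X_+$, on the curve $(x,t)=(x(s),t(s))$ we have $X_\pm=GZ_\pm$. Therefore, on this curve,
\begin{equation}\label{eq:T}
 T=GZ_-\cF=GZ_+\cK,\qquad E=GD .
\end{equation}
Comparing the constant terms in~\eqref{eq:dF}, multiplied by $X_-$ on the left, we also get
\begin{equation}\label{eq:G}
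 \partial_sG=BG+Jvv^\rt GN-GNJ\hat v\hat v^\rt,\qquad G(0)=I .
\end{equation}

\begin{lemma}\label{lem:Z}
The functions $Z_\pm(x,t,\cdot)$ extend holomorphically to $\bC\setminus\{0\}$, and $[Z_\pm^{-1}u]\ge[u]$ for all $\la\in\bC_+$ and $u\in\bC^2$.
\end{lemma}

\begin{proof}
Fix $x$ and differentiate $Z_-\cF=Z_+\cK$ in $t$:
\[
 (\partial_tZ_-)Z_-^{-1}=(\partial_tZ_+)Z_+^{-1}-\la^{-1}Z_+JH_-Z_+^{-1}.
\]
The left-hand side is in $\sW_-^0$, and the right-hand side is in $-\la^{-1}DJH_-D^{-1}+\sW_+$. Hence
\begin{equation}\label{eq:Zt}
 \partial_tZ_-=-\la^{-1}J(D^{-1})^\rt H_-D^{-1}Z_- .
\end{equation}
Similarly, for fixed $t$,
\[
 (\partial_xZ_+)Z_+^{-1}=(\partial_xZ_-)Z_-^{-1}+\la Z_-JH_+Z_-^{-1}.
\]
The left-hand side is in $\sW_+$, so only the non-negative powers on the right survive:
\begin{equation}\label{eq:Zx}
 \partial_xZ_+=\bigl(\la JH_++NJH_+-JH_+N\bigr)Z_+ .
\end{equation}
By uniqueness in~\eqref{eq:Z}, $Z_-(x,0)=I$ and $Z_+(0,t)=I$. Thus $Z_\pm$ solve linear initial value problems whose coefficients are holomorphic in $\la\ne0$, and this gives the extension. For $\la\in\bC_+$, both \eqref{eq:Zt} and \eqref{eq:Zx} have the form~\eqref{eq:mono} with $\myIm H\ge0$. Hence $[Z_\pm u]\le[u]$ for all $u$.
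\end{proof}

We can now prove the main result of this section.

\begin{theorem}\label{thm:H}
Near the origin, $H_+$ coincides with the Hamiltonian of the function $\zeta\mapsto m(r_0,\zeta)$, and $H_-$ with the Hamiltonian of the function $\zeta\mapsto m(r_0,-1/\zeta)$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:Z}, the identities~\eqref{eq:T} extend from the unit circle to all $\la\ne0$. Take $\la\in\bC_+$ and the function $y$ of Lemma~\ref{lem:weyl} with $y(r_0)=(m(r_0,\la),1)^\rt$. For a fixed small $s>0$,
\begin{align*}
 \cF(x(s),\la)\,y(r_0)&=Z_-^{-1}G^{-1}y(r_0-s),\\
 \cK(t(s),\la)\,y(r_0)&=Z_+^{-1}G^{-1}y(r_0-s).
\end{align*}
By Lemmas~\ref{lem:weyl} and~\ref{lem:Z}, the form $[\,\cdot\,]$ is positive on both vectors. It remains to apply the consequence of Theorem~\ref{thm:dB} stated above, with $\zeta=\la$ to the first system in~\eqref{eq:can} and with $\zeta=-1/\la$ to the second.
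\end{proof}

Thus the Weyl function determines $\cF$, $\cK$, $Z_\pm$, $N$, and $D$ on a small square. According to~\eqref{eq:T}, the only unknowns left are the curve $(x(s),t(s))$ and the gauge matrix $G(s)$.

\section{Recovery of the star: Uniqueness}\label{sec:uniq}

We now use the special form \eqref{eq:coef}, \eqref{eq:vwB} of the coefficients and the relation between $g$ and $\rho$ to determine the curve and the gauge.

\begin{theorem}\label{thm:loc}
Suppose that two stars satisfy $g(r_0)=\tilde g(r_0)$ and $m(r_0,\cdot)=\tilde m(r_0,\cdot)$ for some $r_0>0$. Then they coincide on $(0,r_0)$.
\end{theorem}

\begin{proof}
Carry out the construction of Section~\ref{sec:fac} for both stars. By Theorem~\ref{thm:H}, the functions $H_\pm$, $\cF$, $Z_-$, $N$, and $D$ are the same for both on a small square. We parametrize each star by its own variable $t$ and compare the two at equal values of $t$. This choice matters: it avoids evaluating the merely measurable function $H_-$ at two different points.

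For each star consider the Lipschitz continuous vector function
\[
 \Theta(t):=(r,\,g,\,x,\,G_{21},\,G_{22}),
\]
and put $d(t):=|\Theta(t)-\tilde\Theta(t)|$. Both functions start at $(r_0,g(r_0),0,0,1)$. Below $t$ is small, and $C$ denotes constants independent of $t$.

\underline{Step~1.} We show that $\Theta$ controls the whole of $G$. By~\eqref{eq:vwB}, $\hat v$ is a multiple of $(G_{11},G_{12})^\rt$, and $G_{11}$ is close to one. The ratio $k:=G_{12}/G_{11}$, regarded as a function of $x$, is Lipschitz continuous. By~\eqref{eq:H} it equals $(H_+)_{12}/(H_+)_{11}$ a.e., so $k(x)$ is the same function for both stars. Since $\det G=1$,
\begin{equation}\label{eq:row}
 G_{11}=\frac1{G_{22}-k(x)G_{21}},\qquad G_{12}=k(x)G_{11}.
\end{equation}
Recalling that $N$ and $D$ are Lipschitz continuous and that $E=GD$, we get
\begin{equation}\label{eq:est1}
 |G-\tilde G|+|E-\tilde E|+|N(x,t)-N(\tilde x,t)|\le Cd .
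\end{equation}

\underline{Step~2.} We show that $\Theta$ controls the density. Put $u:=(h,-\sigma)^\rt$. For almost all $t$, both $E^\rt u$ and $\tilde E^\rt\tilde u$ span the range of $H_-(t)$. Thus $\det(E^\rt u,\tilde E^\rt\tilde u)=0$. As $\det E=1$ and $u$, $\tilde u$ are bounded, \eqref{eq:est1} gives
\[
 |\sigma\tilde h-h\tilde\sigma|=|\det(u,\tilde u)|\le C|E-\tilde E|\le Cd .
\]
The function $h=g/r^2$ is bounded away from zero and $|h-\tilde h|\le Cd$. Hence $|\sigma-\tilde\sigma|\le Cd$. By~\eqref{eq:coef} and the boundedness of the densities,
\begin{equation}\label{eq:est2}
 |\rho-\tilde\rho|\le Cd\quad\text{for almost all }t .
\end{equation}

\underline{Step~3.} Since $ds/dt=|\hat w|^{-2}$, the function $\Theta$ satisfies
\begin{equation}\label{eq:ode}
\begin{gathered}
 \frac{dr}{dt}=-\frac1{|\hat w|^2},\qquad
 \frac{dg}{dt}=\frac{2g/r-\rho}{|\hat w|^2},\qquad
 \frac{dx}{dt}=\frac{|\hat v|^2}{|\hat w|^2},\\
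 \frac{d}{dt}(G_{21},G_{22})
 =\frac{(\kappa,-\gamma)G+(0,1)\bigl(Jvv^\rt GN-GNJ\hat v\hat v^\rt\bigr)}{|\hat w|^2};
\end{gathered}
\end{equation}
the last equation is the second row of~\eqref{eq:G}. The sound speed enters $\Omega$ only through the first row of $B$ and is therefore absent from~\eqref{eq:ode}. The right-hand sides are rational functions of $r$, $g$, $\rho$, and the entries of $G$, $E$, $N$. For both stars these quantities are bounded, and the denominators $r$, $g$, $\rho$, $|\hat w|^2$ are bounded away from zero. By \eqref{eq:est1} and \eqref{eq:est2},
\[
 d(t)\le C\int_0^td(\tau)\,d\tau ,
\]
and Gronwall's lemma gives $d=0$.

In particular, $r(t)=\tilde r(t)$, so that $\rho=\tilde\rho$ a.e.\ on an interval $(r_0-\delta_0,r_0)$. Moreover, $x=\tilde x$ and $G=\tilde G$, whence $T=\tilde T$ by~\eqref{eq:T}. Then $B=\tilde B$, and so $c=\tilde c$ a.e.\ on the same interval.

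\underline{Step~4.} Let $r_1$ be the infimum of those $r$ for which the stars coincide on $(r,r_0)$, and suppose that $r_1>0$. Then $g=\tilde g$ on $[r_1,r_0]$, and the systems~\eqref{eq:main} agree there. Hence $m(r_1,\cdot)=\tilde m(r_1,\cdot)$. Steps 1--3 with $r_1$ in place of $r_0$ now contradict the choice of $r_1$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:dip} and~\ref{thm:cow}]
The radius and the mass determine $g(R)$. By Lemma~\ref{lem:m}, the spectral data determine $m(R,\cdot)$. Apply Theorem~\ref{thm:loc} with $r_0=R$.
\end{proof}

\section{Radial modes: Non-uniqueness}\label{sec:rad}

For $\ell=0$ and $\eps=1$, equation~\eqref{eq:pot} gives $r^2\phi'=-\rho U$, so that
\[
 \fa[\xi]=\int_0^R\bigl(\rho c^2r^{-2}|U'|^2-4\rho gr^{-3}|U|^2\bigr)\,dr .
\]
Take $\mu\in(0,M]$, $M:=\mu(R)$, as the independent variable and denote $d/d\mu$ by a dot. Put $f:=r^{-2}$ and $u:=fU$. Then $\|\xi\|^2=\int_0^M|u|^2\,d\mu$, and the normalization of the modes reads $u(M)=1$. For a smooth star, the eigenvalue problem becomes
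\begin{equation}\label{eq:SL}
 -(p\dot u)^{\textstyle\cdot}+qu=\la u,\qquad f(M)\dot u(M)=\dot f(M)u(M),
\end{equation}
where
\begin{equation}\label{eq:pq}
 p=\rho^2c^2r^4,\qquad (p\dot f)^{\textstyle\cdot}=qf+4\mu f^{5/2}.
\end{equation}
The condition at $\mu=0$ depends only on the part of the star near the centre. We shall apply Liouville transformations to~\eqref{eq:SL} and use~\eqref{eq:pq} to build new stars.

\begin{proof}[Proof of Theorem~\ref{thm:rad}]
Start from the star with $R=1$ and $\rho=c=1$. Choose linearly independent real functions $\chi_1,\chi_2,\chi_3\in C_0^\infty(\mu_1,\mu_2)$, where $0<\mu_1<\mu_2<M$. For small $a\in\bR^3$, the map $\psi_a(\mu):=\mu+\sum_ja_j\chi_j(\mu)$ is a diffeomorphism of $[0,M]$. With $\theta_a:=\dot\psi_a^{1/2}$, the unitary map $u\mapsto\theta_a\cdot(u\circ\psi_a)$ transforms the differential equation in~\eqref{eq:SL} into the one with coefficients
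\[
 p_a:=\frac{p\circ\psi_a}{\dot\psi_a^2},\qquad
 q_a:=q\circ\psi_a+\frac{(p_a\dot\theta_a)^{\textstyle\cdot}}{\theta_a}.
\]
Outside $(\mu_1,\mu_2)$ neither the functions nor the coefficients are changed.

Let $f_a$ be the solution of $(p_a\dot f_a)^{\textstyle\cdot}=q_af_a+4\mu f_a^{5/2}$ that equals $f$ for $\mu\le\mu_1$. For small $a$, it exists up to $M$, satisfies $f_a>0$ and $\dot f_a<0$, and depends continuously on $a$ in $C^1[\mu_1,M]$. The formulas
\[
 r_a:=f_a^{-1/2},\qquad \rho_a:=\frac1{r_a^2\dot r_a},\qquad c_a:=\frac{\sqrt{p_a}}{\rho_ar_a^2}
\]
define a smooth star $S_a$ of radius $r_a(M)$ and mass $4\pi M$, which agrees with the original one near the centre. Its radial modes are described by~\eqref{eq:SL} with $p_a$, $q_a$, $f_a$.

Apply the Borsuk--Ulam theorem to the map $a\mapsto(f_a(M),\dot f_a(M))$ on a small sphere centred at the origin of $\bR^3$. It gives $a\ne0$ for which this map takes equal values at $a$ and $-a$. The stars $S_a$ and $S_{-a}$ have the same radius and the same boundary condition in~\eqref{eq:SL}. Their eigenvalue problems are transforms of one and the same problem by unitary maps that preserve $u(M)$. Hence their spectral data coincide.

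If $S_a=S_{-a}$, then $p_a=p_{-a}$. Put $\tau(\mu):=\int_{\mu_1}^\mu p^{-1/2}$. Since $p_a^{-1/2}$ is the derivative of $\tau\circ\psi_a$, we get $\tau\circ\psi_a=\tau\circ\psi_{-a}$. Thus $\psi_a=\psi_{-a}$, which is impossible for $a\neq0$.
\end{proof}

\section{The reconstruction procedure and an extension}\label{sec:alg}

The proof of Theorem~\ref{thm:loc} shows how to compute a star from its radius, its mass, and its spectral data:
\begin{enumerate}
\item put $r_0=R$, find $g(r_0)$ from the mass, and form $m(r_0,\cdot)$ by~\eqref{eq:m};
\item find the Hamiltonians $H_+$ and $H_-$ of $m(r_0,\zeta)$ and $m(r_0,-1/\zeta)$;
\item solve~\eqref{eq:can} and carry out the factorization~\eqref{eq:Z} to obtain $N$ and $D$;
\item integrate~\eqref{eq:ode}, with the first row of $G$ given by~\eqref{eq:row} and with
\[
 \frac1\rho=\frac{\eps r}{3g}-\frac{g}{r^2}\,\frac{n_2}{n_1},
\]
where $(n_1,n_2)^\rt$ spans the range of $((GD)^\rt)^{-1}H_-(t)$;
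\item find $b$, and hence $c$, from~\eqref{eq:G};
\item move the Weyl function to the bottom of the recovered layer by the transfer matrix, and return to step~(2).
\end{enumerate}
For a given star, the thickness of the layers can be kept bounded below while $r_0$ stays away from zero. Each radius $r>0$ is therefore reached in finitely many rounds.

In a gaseous star, $\rho$ and $c$ tend to zero at the surface. Our results extend to such stars if an outer layer, however thin, is known. Let us weaken Definition~\ref{def:star} by requiring the positive lower bounds only on compact subsets of $[0,R)$. The form $\fb$ is still bounded, so $A$ is defined as before, and $\xi_0\in\ker A$. Let $\mathsf E$ be the spectral measure of $A$, and let $P$ be multiplication by the indicator function of a layer $(R_0,R)$.

\begin{proposition}\label{pro:vac}
Assume {\rm(D)} or {\rm(C)}. Suppose that two stars of this wider class have the same radius and mass, agree on $(R_0,R)$, and satisfy $P\mathsf E(S)P=P\tilde{\mathsf E}(S)P$ for all Borel sets $S\subset\bR\setminus\{0\}$. Then they coincide.
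\end{proposition}

If the non-zero spectrum is discrete and simple, the last assumption says that the eigenfrequencies agree and that the normalized modes agree in the layer up to constant phases.

\begin{proof}
Since $\mathsf E(\bR)$ is the identity, the assumed equality also holds for $S=\{0\}$. Hence $P(A-\la)^{-1}P=P(\tilde A-\la)^{-1}P$. Fix $\la\in\bC_+$ and $R_1\in(R_0,R)$. For $f\in\sH$ supported in $[R_1,R]$, the vectors $\xi=(A-\la)^{-1}f$ and $\tilde\xi=(\tilde A-\la)^{-1}f$ give regular solutions on $(0,R_1]$, and they agree on $(R_0,R_1)$. On this interval $g=\tilde g$, and \eqref{eq:sys}--\eqref{eq:poi} express $W$, $\phi$, and $\Psi$ through $U$ and $V$. Thus $y=\tilde y$ there. If $y\ne0$ for some $f$, then $m(R_1,\la)=\tilde m(R_1,\la)$. Once this is known for all $\la\in\bC_+$, Theorem~\ref{thm:loc} applied to the balls of radius $R_1$ completes the proof.

Suppose that $y=0$ for every $f$. By \eqref{eq:red} and~\eqref{eq:zprime}, $\xi$ is then always a multiple of $\xi_0$ on $(0,R_1)$. Let $\eta$ solve~\eqref{eq:weak} with $\beta=1$ for the ball of radius $R_1$, and extend it to an element of $\dom\fa$. It is not a multiple of $\xi_0$ on $(0,R_1)$, because its $W$ is not zero. So there is $e\in\sH$ supported in $[0,R_1]$ with $(\xi_0,e)=0$ and $(\eta,e)\ne0$.

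Put $\vartheta:=(A-\overline\la)^{-1}e$. Then $(f,\vartheta)=(\xi,e)=0$ for all $f$ as above. Thus $\vartheta$ vanishes on $(R_1,R)$, and $U_\vartheta(R_1)=0$. The potential of $\vartheta$ also vanishes for $r\ge R_1$. This is trivial in case (C). In case (D) the potential is a multiple of $r^{-2}$ there, and the multiple is zero by~\eqref{eq:z}, since $\vartheta$ is orthogonal to $\xi_0$. Consequently the expression
\[
 (\eta,e)=\fa[\eta,\vartheta]-\la(\eta,\vartheta)
\]
involves only the ball of radius $R_1$. By~\eqref{eq:weak} it equals $\overline{U_\vartheta(R_1)}=0$, a contradiction.
\end{proof}

Two questions are not settled here. For $\ell\ge2$ the full equations have no first integral of the kind used in Lemma~\ref{lem:red}, and we do not know whether Theorem~\ref{thm:cow} holds without the Cowling approximation. Also, our proofs use the norming constants in an essential way. Whether the frequencies alone of finitely many degrees determine a star remains open.

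\begin{thebibliography}{99}

\bibitem{ACK}
C.~Aerts, J.~Christensen-Dalsgaard, and D.~W. Kurtz, \emph{Asteroseismology}, Springer, Dordrecht, 2010.

\bibitem{AHN}
A.~D. Agaltsov, T.~Hohage, and R.~G. Novikov, Global uniqueness in a passive inverse problem of helioseismology, \emph{Inverse Problems} \textbf{36} (2020), 055004.

\bibitem{BacGil}
G.~E. Backus and J.~F. Gilbert, Numerical applications of a formalism for geophysical inverse problems, \emph{Geophys. J. Roy. Astron. Soc.} \textbf{13} (1967), 247--276.

\bibitem{dB}
L.~de~Branges, \emph{Hilbert Spaces of Entire Functions}, Prentice-Hall, Englewood Cliffs, NJ, 1968.

\bibitem{Bul}
G.~Buldgen et al., Inversions of stellar structure from asteroseismic data, arXiv:2206.11507.

\bibitem{Cow}
T.~G. Cowling, The non-radial oscillations of polytropic stars, \emph{Monthly Notices Roy. Astron. Soc.} \textbf{101} (1941), 367--375.

\bibitem{DahTro}
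F.~A. Dahlen and J.~Tromp, \emph{Theoretical Global Seismology}, Princeton University Press, Princeton, NJ, 1998.

\bibitem{DPW}
J.~Dorfmeister, F.~Pedit, and H.~Wu, Weierstrass type representation of harmonic maps into symmetric spaces, \emph{Comm. Anal. Geom.} \textbf{6} (1998), 633--668.

\bibitem{Hald}
O.~H. Hald, Inverse eigenvalue problems for the mantle, \emph{Geophys. J. Roy. Astron. Soc.} \textbf{62} (1980), 41--48.

\bibitem{HHI}
M.~V. de~Hoop, S.~Holman, and A.~Iantchenko, Characterization of the spectra of rotating truncated gas planets and inertia-gravity modes, arXiv:2503.05428.

\bibitem{HIK1}
M.~V. de~Hoop, J.~Ilmavirta, and V.~Katsnelson, Spherically symmetric terrestrial planets with discontinuities are spectrally rigid, arXiv:2302.14158.

\bibitem{HIK2}
M.~V. de~Hoop, J.~Ilmavirta, and V.~Katsnelson, Principal spectral rigidity implies subprincipal spectral rigidity, arXiv:2503.19866.

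\bibitem{HryPro}
R.~Hryniv and N.~Pronska, Inverse spectral problems for energy-dependent Sturm--Liouville equations, \emph{Inverse Problems} \textbf{28} (2012), 085008.

\bibitem{Kri}
I.~M. Krichever, An analogue of d'Alembert's formula for the equations of the principal chiral field and for the sine-Gordon equation, \emph{Dokl. Akad. Nauk SSSR} \textbf{253} (1980), 288--292.

\bibitem{Mak}
T.~Makino, On linear adiabatic perturbations of spherically symmetric gaseous stars governed by the Euler--Poisson equations, arXiv:1902.03675.

\bibitem{Ong}
J.~M.~J. Ong, S.~Basu, W.~Hoogendam, and V.~Vanlaer, Can asteroseismic structure inversions be performed in structure-dependent coordinates?, arXiv:2606.25243.

\bibitem{Rem}
C.~Remling, \emph{Spectral Theory of Canonical Systems}, De Gruyter, Berlin, 2018.

\bibitem{Sak}
A.~Sakhnovich, Construction of the solution of the inverse spectral problem for a system depending rationally on the spectral parameter, Borg--Marchenko-type theorem, and sine-Gordon equation, arXiv:1001.2409.

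\bibitem{Suv}
A.~G. Suvorov, Astroseismology of neutron stars from gravitational waves in the limit of perfect measurement, arXiv:1804.09413.

\bibitem{Tak1}
M.~Takata, Momentum conservation and mode classification of the dipolar oscillations in stars, \emph{Publ. Astron. Soc. Japan} \textbf{57} (2005), 375--389.

\bibitem{Tak2}
M.~Takata, Analysis of adiabatic dipolar oscillations of stars, \emph{Publ. Astron. Soc. Japan} \textbf{58} (2006), 893--908.

\end{thebibliography}

\end{document}
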